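\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
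\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}

\title[Sharp error terms for Ax's theorem with characters]{Sharp error terms for Ax's theorem with a character of a commutative algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ludwig determined the limit theory $\PF^{+,\times}$ of finite fields with a generic additive and multiplicative character. We determine the rate of convergence. If $\rho$ is the smaller of the two orders, the error for a sentence of quantifier rank $d$ is at most the reciprocal of an $O(d)$-fold iterated logarithm of $\rho$, and linearly many logarithms are needed. We also extend the axiomatisation, quantifier elimination, limit theorem and definable integration to generic characters of connected commutative algebraic groups over $\QQ$, as suggested by Hrushovski. A power saving holds exactly for semiabelian groups, and for these the results include positive characteristic.
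\end{abstract}

\maketitle

\section{Introduction}

Ax \cite{Ax} axiomatised the infinite models of the theory of finite fields. His work led to the quantifier eliminations of Kiefe \cite{Kiefe} and of Fried and Sacerdote \cite{FS}, and to the estimates of Chatzidakis, van den Dries and Macintyre \cite{CDM} for the size of definable sets. Kowalski \cite{Kow} estimated character sums over such sets. Hrushovski \cite{Hru} then made an additive character $\Psi$ part of the structure, as a predicate of continuous logic, and found the limit theory $\PF^+$. Ludwig \cite{Lud} added a multiplicative character $\chi$. He showed that the limit theory, as both orders tend to infinity, is an explicit theory $\PF^{+,\times}$ with quantifier elimination and definable integration.

These theorems are proved by compactness and have no error term. They rest on Weil's bound, so one might expect a power saving. The subject of this article is the question: \textit{How fast do finite fields with characters approach their limit theory?} The answer depends on the group that carries the character, and we therefore treat a character $\theta$ of a connected commutative algebraic group $G$ over $\QQ$. The setting of \cite{Hru} is $G=\Ga$ and that of \cite{Lud} is $G=\Ga\times\Gm$. Hrushovski suggested in the introduction of \cite{Hru} that much of his theory should extend to all commutative algebraic groups.

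\medskip
\textbf{Presentation of main results.}
A rate only makes sense for connectives with a prescribed modulus of continuity. We use formulas with Lipschitz connectives. These include polynomials, $\min$ and $\max$, so such formulas are uniformly dense among all formulas. We write $\exp_k$ for the $k$-th iterate of $x\mapsto 2^x$ and $\log_k$ for its inverse. In Ludwig's setting the answer is the following.

\begin{theoremintro}[See Theorems \ref{thm:rate} and \ref{thm:lower}]\label{intro:main}
For a finite field with characters $(\Fq,\Psi,\chi)$ put $\rho=\min(\ord\Psi,\ord\chi)$.
\begin{enumerate}[(1)]
\item To each $(\Fq,\Psi,\chi)$ one can attach a model $\tilde F\models\PF^{+,\times}$ with the following property. For every Lipschitz sentence $\varphi$ of quantifier rank $d$ there is $C=C(\varphi)$ such that
\[|\varphi(\Fq,\Psi,\chi)-\varphi(\tilde F)|\le \frac{C}{\log_{k(d+1)}\rho}\qquad\text{whenever }\rho\ge C.\]
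Here $k$ is an absolute constant.
\item For every $n\geq 1$ there is a Lipschitz sentence of quantifier rank $O(n)$ which vanishes in all models of $\PF^{+,\times}$, but has value at least $1/\log_n\rho$ in every $(\Fq,\Psi,\chi)$ with $\rho$ sufficiently large.
\end{enumerate}
\end{theoremintro}

So there is no power saving, nor does any fixed iterated logarithm work for all sentences. The reason is that at precision $N^{-O(1)}$ an additive character recognises the integers up to $N$ and evaluates sums of $N$ terms. From the sums $\sum_{i\le N}c_i/i$ one recovers the integers up to $\mathrm{lcm}(1,\dots,N)$, still at precision $N^{-O(1)}$, and this step can be repeated.

For general $G$, genericity is measured by a number $\rho(\theta)$, which is large when $\theta$ has large order on all non-zero connected subgroups of small degree (Definition \ref{def:rho}). It can tend to infinity only if the unipotent part of $G$ has dimension at most one, and we assume this. We exclude finitely many primes of bad reduction; for $\Ga$, $\Gm$ and $\Ga\times\Gm$ there are none. Definition \ref{def:PFG} gives explicit axioms $\PF_G$.

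\begin{theoremintro}[See Corollary \ref{cor:qe} and Theorem \ref{thm:limit}]
The models of $\PF_G$ are, up to elementary equivalence, the ultraproducts of structures $(\Fq,\theta)$ with $\rho(\theta)\to\infty$. The theory $\PF_G$ eliminates quantifiers down to \emph{basic predicates}, in which the character is only evaluated on finite sets definable in the field.
\end{theoremintro}

For $G=\Gm$ this includes characteristic $p$, which was left open in the final remark of \cite{Lud}. The rate of convergence obeys a dichotomy.

\begin{theoremintro}[See Theorems \ref{thm:rate} and \ref{thm:lower}]
If $G$ is semiabelian, every Lipschitz sentence converges with error $O(\rho^{-\delta})$, where $\delta>0$ depends on the sentence. For $G=\Gm$ the error is $O(1/\ord\chi+q^{-\delta})$. If $G$ is not semiabelian, the error is $O(1/\log_{k(d+1)}\rho)$ with $k=k(G)$, and this is optimal up to the value of $k$.
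\end{theoremintro}

The upper bounds come from a quantifier elimination that is carried out in the finite fields themselves and also eliminates averages.

\begin{theoremintro}[See Theorems \ref{thm:qe} and \ref{thm:int}]
Let $f(\bar y)$ be a Lipschitz formula, or the average of one over a set $B_{\bar y}$ definable in the ring language. There are $n$ and $C$ such that for every $0<\epsilon<1$ some basic predicate of size at most $T=\exp_n(C/\epsilon)$ is uniformly within $\epsilon$ of $f$ in all $(\Fq,\theta)$ with $\rho(\theta)\ge T$. If $G$ is semiabelian, a single basic predicate is within $O(\rho(\theta)^{-\delta})$ of $f$ in all $(\Fq,\theta)$, for some $\delta>0$.
\end{theoremintro}

The form of our axioms is taken from \cite{Hru,Lud}. In place of the embedding arguments used there we work with a variant of the Galois stratifications of \cite{FS}. The character sum estimate that we need is derived from the Lang--Weil bound alone.

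\subsection*{Structure of the article}
Section \ref{sec:prelim} fixes the setting. Section \ref{sec:ax} contains the axioms and verifies them quantitatively in finite fields. Quantifiers are eliminated in Section \ref{sec:qe}. The limit theorem with its error term is proved in Section \ref{sec:limit}, and integration is treated in Section \ref{sec:int}. The lower bound occupies Section \ref{sec:lower}, and Section \ref{sec:remarks} collects some complements.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
For $c\ge2$, the symbol $E(c)$ stands for $\exp_k(c)$ with some $k$ that depends only on the group $G$ and may change between occurrences. The characteristic of $\Fq$ is $p$. For $m\in\ZZ^r$ we write $|m|=\max_i|m_i|$. The torus $\TT^r=(S^1)^r$ carries the Euclidean metric of $\mathbb{C}^r$, and $t^m=\prod_i t_i^{m_i}$.
\end{convention}

\subsection{Constructible sets}
Let $K$ be an algebraically closed field. A subset of $K^n$ has \emph{complexity} at most $c$ if $n\le c$ and it is defined by a ring formula of length at most $c$ with parameters in $K$. The degree of a closed set is the sum of the degrees of all its irreducible components.

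\begin{fact}[\cite{HW,Hei}]\label{fact:heintz}
A ring formula of length $c$ is equivalent, in all algebraically closed fields, to a quantifier-free formula of length at most $E(c)$. For closed $X,Y\subseteq K^n$ we have $\deg(X\cap Y)\le\deg X\deg Y$. The closure of a linear image of $X$ has degree at most $\deg X$, and $X$ is cut out by polynomials of degree at most $\deg X$.
\end{fact}

Thus the closure of a set of complexity $c$ has degree at most $E(c)$, and its components have complexity at most $E(c)$. By quantifying over coefficients of polynomials of degree at most $E(c)$, we can express closure, irreducibility and finiteness by formulas of length at most $E(c)$, uniformly in the parameters and the characteristic. Given a degree bound $D$, the \emph{code} of a closed set of degree at most $D$ is the square reduced row echelon matrix of the space of polynomials of degree at most $D$ vanishing on it. The code determines the set, and its formation commutes with automorphisms of $K$.

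\begin{fact}[Lang--Weil \cite{LW}, with the explicit constants of \cite{CM}]\label{fact:LW}
Let $X\subseteq\bar{\mathbb{F}}_q^n$ be Frobenius-stable, of complexity at most $c$ and dimension at most $h$. If $\nu$ is the number of Frobenius-stable $h$-dimensional components of its closure, then $\big||X(\Fq)|-\nu q^h\big|\le E(c)q^{h-1/2}$.
\end{fact}

\subsection{Commutative algebraic groups}
Throughout, $G\neq0$ is a connected commutative algebraic group over $\QQ$, written additively. It is an extension of a semiabelian variety by a vector group $U$. We fix a model over some $\ZZ[1/N_0]$ in which $U$ is a power of $\Ga$ and $G/U$ is an extension of an abelian scheme by a torus. In all our fields $N_0$ is invertible.

We partition $G$ into finitely many locally closed affine subschemes and embed their disjoint union as a closed subscheme of some $\mathbb{A}^{n_0}$. This identifies $G(F)$ with a subset of $F^{n_0}$ for every field $F$. Closed subsets of $G^r$, such as algebraic subgroups and the graph of the group law, become closed subsets of affine space, and we measure degrees there. The degree still bounds the number of components. Topological terms for subsets of $G^r$ refer to the usual topology of $G^r$. We embed $\Gm$ as $\{yy'=1\}$.

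\begin{definition}\label{def:rho}
For a character $\theta:G(\Fq)\to S^1$ put
\[\rho(\theta)=\min_H\ \max\big(\deg H,\ \ord(\theta|_{H(\Fq)})\big),\]
where $H$ ranges over the non-zero connected algebraic subgroups of $G_{\Fq}$ defined over $\Fq$.
\end{definition}

For $G=\Ga\times\Gm$ and non-trivial $\Psi,\chi$ this is $\min(\ord\Psi,\ord\chi)$. Taking $H=G$ and $H=U$, we find $C=C(G)$ with
\begin{equation}\label{eq:rho}
\rho(\theta)\le Cq^{\dim G},\qquad\text{and}\qquad \rho(\theta)\le\max(C,p)\ \text{ if }U\ne0.
\end{equation}
If $\dim U\ge2$, every character is trivial on a line in $U$, and $\rho$ is bounded. So we assume from now on that $\dim U\le1$.

\subsection{Continuous logic}
The language $\mathcal{L}_G$ is the ring language with one complex-valued predicate $\theta$, interpreted as a character on $G(F)$ and as $0$ elsewhere. The metric on $F$ is discrete, as in \cite{Hru,Lud}. Atomic formulas are indicator functions of polynomial equations, and real and imaginary parts of $\theta$ at tuples of polynomials. \emph{Lipschitz formulas} are built from these by $\sup$, $\inf$ and bounded Lipschitz functions $\RR^n\to\RR$. Formulas are bounded, so polynomials, $\min$ and $\max$ are available. In finite fields we also allow the quantifier $\av_y=q^{-1}\sum_{y\in\Fq}$, and then speak of formulas \emph{with averages}. The \emph{quantifier rank} is the depth of nesting of quantifiers.

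\subsection{Equidistribution in a torus}
The next lemma uses the Fej\'er--Korovkin kernel, together with a positivity device that goes back to Yudin. For $\Lambda\le\ZZ^r$ let $\Lambda^\perp\le\TT^r$ be its annihilator. Integrals over cosets of $\Lambda^\perp$ are taken with the invariant probability measure.

\begin{lemma}\label{lem:torus}
Let $M\ge3$ be an integer, $\Lambda\le\ZZ^r$, $\cC$ a coset of $\Lambda^\perp$, and $S\subseteq\cC$. Put $\Omega=\{m\in\ZZ^r\setminus\Lambda:|m|\le M\}$. Assume one of the following.
\begin{enumerate}[(a)]
\item $\sup_Sh\ge0$ for every real trigonometric polynomial $h$ with frequencies in $\Omega$.
\item $S$ carries a probability measure $\mu$ with $|\int t^m\,d\mu|\le M^{-r-1}$ for all $m\in\Omega$.
\end{enumerate}
Then every point of $\cC$ is within $5\sqrt r/M$ of $S$. In case (b), every $L$-Lipschitz function $u$ on $\TT^r$ satisfies $|\int u\,d\mu-\int_{\cC}u|\le9L\sqrt r/M$.
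\end{lemma}

\begin{proof}
We may assume $r\ge1$. Put $\lambda=2-2\cos(\pi/M)\le\pi^2/M^2$, and on $S^1$ let $A(z)=\sum_{j=1}^{M-1}\sin(j\pi/M)z^j$ and $\kappa=|A|^2/\int|A|^2$. Then $\kappa$ has non-negative coefficients and constant term $1$, and $\kappa(1)\le M$ by Cauchy--Schwarz. The identity
\[(\lambda-|1-z|^2)A(z)=(1+z^M)\sin(\pi/M)\]
shows that $(\lambda-|1-z|^2)\kappa(z)$ has non-negative coefficients and no constant term. Put $J(t)=\prod_i\kappa(t_i)$ and $P(t)=(2r\lambda-|t-1|^2)J(t)$. It follows that $P$ has non-negative coefficients, frequencies of norm at most $M$ and constant term $r\lambda$. The sum of its coefficients is $P(1)\le2r\lambda M^r$.

After a translation, the given point of $\cC$ is $1$ and $\cC=\Lambda^\perp$. Let $h$ be the part of $P$ with frequencies in $\Omega$. On $\cC$, the function $P-h$ is a constant at least $r\lambda$. In case (a) we have $\sup_Sh\ge0$, and in case (b) we have $|\int h\,d\mu|\le2r\lambda/M<r\lambda$. So $P(t)>0$ for some $t\in S$, and then $|t-1|^2<2r\lambda\le25r/M^2$.

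Since $\int|t-1|^2J=r\lambda$, the convolution $u*J$ is uniformly within $\pi L\sqrt r/M$ of $u$. The moduli of its non-constant coefficients sum to at most $2L\sqrt rM^r$. The two measures give the same integral to $t^m$ for $m\in\Lambda$, and $\int_{\cC}t^m=0$ for $m\notin\Lambda$. Hence the integrals of $u$ differ by at most $(2\pi+2)L\sqrt r/M$.
\end{proof}

\section{Axiomatisation}\label{sec:ax}

\begin{notation}
For $m\in\ZZ^r$ and $x\in G^r$ put $m\cdot x=\sum_im_ix_i$. We apply $\theta$ to tuples of points coordinatewise. A \emph{$G^r$-curve} over a perfect field $F$ is a pair $(W,g)$ defined over $F$, where $W$ is an absolutely irreducible locally closed curve in an affine space and $g$ is a linear map with $g(W)\subseteq G^r$. In particular $g:W\to G^r$ is a morphism. Put
\[\Lambda(W,g)=\{m\in\ZZ^r: m\cdot g\text{ is constant on }W\},\]
and let $\Lambda_M(W,g)$ be the subgroup generated by its elements of norm at most $M$. If $c_m\in G(F)$ denotes the constant value of $m\cdot g$, then
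\[\cC_M(W,g)=\{t\in\TT^r:t^m=\theta(c_m)\text{ for all }m\in\Lambda_M(W,g)\}\]
is a coset of $\Lambda_M(W,g)^\perp$ that contains $\theta(g(W(F)))$.
\end{notation}

\begin{definition}\label{def:PFG}
The theory $\PF_G$ says the following about $(F,\theta)$.
\begin{enumerate}[(1)]
\item $F$ is a pseudofinite field, of characteristic $0$ if $U\ne0$.
\item $\theta$ is a homomorphism $G(F)\to S^1$, extended by $0$.
\item For every $G^r$-curve $(W,g)$ over $F$ and every real trigonometric polynomial $h$ on $\TT^r$ with no frequency in $\Lambda(W,g)$, we have $\sup_{w\in W(F)}h(\theta(g(w)))\ge0$.
\end{enumerate}
\end{definition}

For fixed $h$ and bounded complexity, the conditions on $(W,g)$ are constructible in the parameters. So (3) is an axiom scheme.

To verify it we need a character sum estimate. Pillay and Stonestrom \cite{PS}, building on Tao's regularity lemma \cite{Tao}, showed that the large Fourier coefficients of a definable subset of a definable group come from a subgroup of bounded index. The next lemma is of the same kind. We prove it directly, since the size of the constants matters here.

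\begin{lemma}\label{lem:cancel}
Let $(W,g)$ be a $G^r$-curve of complexity at most $c$, and let $H\le G^r$ be the closure of the group generated by the differences $g(w)-g(w')$. Then $H$ is connected, of degree at most $E(c)$, and $\Lambda(W,g)=\{m:m\cdot H=0\}$. If $(W,g)$ is defined over $\Fq$, and $\xi$ is a character of $G^r(\Fq)$ whose order on $H(\Fq)$ exceeds $E(c)$, then
\[\Big|\sum_{w\in W(\Fq)}\xi(g(w))\Big|\le E(c)\,q^{1-1/E(c)}.\]
\end{lemma}

\begin{proof}
Let $V_i$ be the closure of the $i$-fold sum of $g(W)$, with $V_0=0$. It is irreducible, contains the translates $V_{i-1}+g(w)$, and has dimension at most $\dim V_{i-1}+1$. Let $h$ be least with $\dim V_{h+1}=\dim V_h$. Then $\dim V_h=h\le r\dim G$, and $V_h+g(w)=V_{h+1}$ for all $w$. So $V_h$ is $H$-stable. It also lies in a coset of $H$, and thus is one. Hence $H$ is connected of dimension $h$, and for $w_0\in W$ the map
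\[s:W^h\to H,\qquad s(w_1,\dots,w_h)=\sum_i\big(g(w_i)-g(w_0)\big)\]
is dominant. It follows that $H=s(W^h)-s(W^h)$, which bounds its complexity and degree. The description of $\Lambda(W,g)$ is immediate.

For the estimate we have $h\geq1$, and we may assume $q\ge E(c)$. By Fact \ref{fact:LW} we can then take $w_0\in W(\Fq)$, and the group $A=H(\Fq)$ has between $q^h/2$ and $2q^h$ elements. Let $Y\subseteq W^h$ be the union of the finite fibres of $s$. Its complement has dimension less than $h$, and these fibres have at most $b=E(c)$ points. For $x\in A$ let $f(x)$ be the number of $y\in Y(\Fq)$ with $s(y)=x$. For characters $\omega$ of $A$ put $\hat f(\omega)=q^{-h}\sum_xf(x)\overline{\omega(x)}$. Then $|\hat f|\le2b$ and $\sum_\omega|\hat f(\omega)|^2\le4b^2$. Consider
\[B(x)=q^{-3h}\sum_{x_1-x_2+x_3-x_4=x}f(x_1)f(x_2)f(x_3)f(x_4)=\frac{q^h}{|A|}\sum_\omega|\hat f(\omega)|^4\omega(x).\]
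The first sum counts the rational points of a subset of $Y^4$ of dimension at most $3h$. By Fact \ref{fact:LW}, $B(x)$ is within $\eta=E(c)q^{-1/2}$ of an integer $\nu(x)$. We may assume $\eta<1/3$.

Let $\epsilon=1/(144b^4)$ and $\Gamma=\{\omega:|\hat f(\omega)|^2\ge\epsilon\}$, so that $|\Gamma|\le4b^2/\epsilon$. If $|\omega(t)-1|\le\epsilon$ for all $\omega\in\Gamma$, then for all $x$
\[|B(x+t)-B(x)|\le2(16b^4\epsilon+8b^2\epsilon)\le1/3,\]
and therefore $\nu(x+t)=\nu(x)$. By the pigeonhole principle such $t$ have density at least $\lceil2\pi/\epsilon\rceil^{-|\Gamma|}$ in $A$. So $\nu$ is invariant under a subgroup of index at most $E(c)$. If the order of $\xi|_A$ exceeds this index, the Fourier coefficient of $\nu$ at $\bar\xi$ vanishes, whence $|\hat f(\bar\xi)|^4\le2\eta$. Finally, $|\hat f(\bar\xi)|$ differs from $|q^{-1}\sum_w\xi(g(w))|^h$ by at most $E(c)/q$.
\end{proof}

\begin{lemma}\label{lem:equi}
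Let $(W,g)$ be a $G^r$-curve over $\Fq$ of complexity at most $c$, let $M\ge3$, and suppose that $\rho(\theta)\ge M^{E(c)}$. Then $q\ge M$ and $\big||W(\Fq)|/q-1\big|\le1/M$. Moreover, for every $m\notin\Lambda(W,g)$ with $|m|\le M$, the average of $\theta(m\cdot g)$ over $W(\Fq)$ has modulus at most $M^{-r-1}$.

For $G=\Gm$ it suffices to assume $\ord\theta\ge E(c)M$ and $q\ge M^{E(c)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho} we have $q\ge M^{E(c)}$, and the point count follows from Fact \ref{fact:LW}. Let $H$ be as in Lemma \ref{lem:cancel}, and let $\ell$ be the order of $x\mapsto\theta(m\cdot x)$ on $H(\Fq)$. It is enough to show $\ell>E(c)$.

By repeated doubling, $m\cdot x$ is obtained from $x_1,\dots,x_r$ by $O(r\log M)$ additions and subtractions in $G$. Consider the set of tuples consisting of a point $x\in H$ and all intermediate results. It is the intersection of a cylinder over $H$ with $O(r\log M)$ closed sets of bounded degree. By Fact \ref{fact:heintz} its degree is at most $D=\deg(H)M^{O(r)}$. The non-zero connected group $H'=m\cdot H$ is a linear image of this set, and the kernel of $H\to H'$ is a linear image of an affine-linear section. So $\deg H'\le D$, and the kernel has at most $D$ components. By Lang's theorem for the identity component of the kernel, $m\cdot H(\Fq)$ has index at most $D$ in $H'(\Fq)$. Thus $\theta$ has order at most $\ell D$ on $H'(\Fq)$, and $\rho(\theta)\le\ell D$. This gives $\ell>E(c)$.

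For $G=\Gm$ the kernel is the intersection of $H$ with a hypersurface of degree at most $rM$. The same argument gives $\ord\theta\le\ell rM\deg H$.
\end{proof}

\begin{corollary}\label{cor:dense}
If $(F,\theta)\models\PF_G$, or if $(F,\theta)$ is finite and satisfies the hypothesis of Lemma \ref{lem:equi}, then $\theta(g(W(F)))$ is $5\sqrt r/M$-dense in $\cC_M(W,g)$. In the finite case, the average of an $L$-Lipschitz function at the points $\theta(g(w))$ is within $9L\sqrt r/M$ of its integral over $\cC_M(W,g)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:torus} to $\Lambda_M(W,g)$.
\end{proof}

\begin{theorem}\label{thm:ultra}
Every ultraproduct of structures $(\Fq,\theta)$ along which $\rho(\theta)\to\infty$ is a model of $\PF_G$.
\end{theorem}

\begin{proof}
Axiom (1) follows from \eqref{eq:rho}, and (2) is clear. A $G^r$-curve over the ultraproduct comes from curves of bounded complexity. By Lemma \ref{lem:equi} the averages of $h\circ\theta\circ g$ over these tend to $0$, which gives (3).
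\end{proof}

The difference between semiabelian and other groups will come from part (2) of the next lemma. It fails for $\Ga$, as the lines of rational slope in $\Ga^2$ show.

\begin{lemma}\label{lem:rigid}
Fix $D$ and $r$, and let $K$ range over algebraically closed fields.
\begin{enumerate}[(1)]
\item The number of connected subgroups of $G_K$ of degree at most $D$ is bounded independently of $K$.
\item If $U=0$, there is $M_0$ such that, for every connected $H\le G_K^r$ of degree at most $D$, the group $\{m:m\cdot H=0\}$ is generated by vectors of norm at most $M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\dim U\leq1$, a connected subgroup of $G_K$ either is the preimage of a semiabelian subvariety of $G/U$, or meets $U$ in a finite group and is semiabelian. The groups in (2) are semiabelian. A semiabelian variety is the closure of its $\ell$-power torsion for any prime $\ell\ne\operatorname{char}K$. So all these subgroups are defined over the algebraic closure of the prime field. Their codes form a definable set that does not grow with $K$, and is therefore finite. The defining formula does not depend on the characteristic, so the size in large characteristic equals the size in characteristic $0$. This proves (1).

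In (2) we may now discard finitely many characteristics. For large $p$, the subgroups in question are the reductions of the finitely many subgroups $H$ that occur in characteristic $0$. If $m$ kills $H$, it kills the reduction. Otherwise $m\cdot P\ne0$ for some $2$-power torsion point $P\in H$. The schemes $G[2^n]$ are finite \'etale over $\ZZ[1/2N_0]$, so $P$ is integral and $m\cdot P$ has non-zero reduction. Hence only finitely many subgroups of $\ZZ^r$ occur.
\end{proof}

\section{Quantifier elimination}\label{sec:qe}

We describe a formula through the values of $\theta$ at points that are algebraic over its arguments.

\begin{definition}
A \emph{chart} in the variables $\bar x$ is a tuple $(Z,\tau,g,u,\lambda)$ as follows.
\begin{itemize}
\item $Z(\bar x,\bar z)$ is a ring formula without parameters whose fibres $Z_{\bar a}$ are finite in every algebraically closed field $K$.
\item $\tau$ is a permutation of the coordinates $\bar z$ that preserves every $Z_{\bar a}$.
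\item $g$ is a projection to coordinates fixed by $\tau$, with $g(Z_{\bar a})\subseteq G^r$.
\item $u:\TT^r\to\RR$ is Lipschitz, and $0<\lambda\le1$ is a \emph{weight}.
\end{itemize}
Let $\sigma$ be an automorphism of $K$ fixing $\bar a$. A \emph{witness} at $\bar a$ is a point $\bar z\in Z_{\bar a}$ with $\sigma\bar z=\tau\bar z$. An \emph{atlas} is a finite family of charts such that, for all $K,\sigma,\bar a$, the weights of all witnesses of all charts sum to $1$. Its \emph{size} is at most $c$ if the number of charts, the numbers of variables, the lengths of the formulas, and the sup norms and Lipschitz constants of the functions $u$ are at most $c$.

Now let $F$ be finite or pseudofinite, $K=F^{\mathrm{alg}}$, and $\sigma$ a topological generator of $\mathrm{Gal}(K/F)$. A witness has $g(\bar z)\in G(F)^r$, and its \emph{value} is $u(\theta(g(\bar z)))$. An atlas \emph{computes} $f:F^{|\bar x|}\to\RR$ \emph{with error} $\eta$ if, for every generator $\sigma$ and every $\bar a$, all witnesses at $\bar a$ have value within $\eta$ of $f(\bar a)$.
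\end{definition}

\begin{definition}
The \emph{basic predicate} of an atlas assigns to $\bar a$ the largest value of a witness at $\bar a$, over all generators $\sigma$. Its size is that of the atlas.
\end{definition}

A point of $Z_{\bar a}$ is a witness for some generator exactly when its Galois orbit equals its $\tau$-orbit. This can be said in the extension of $F$ of degree $\ord\tau$, which is uniformly interpretable, with its automorphisms, from the coefficients of any irreducible polynomial of that degree. So a basic predicate is an $\mathcal{L}_G$-formula
\[\max_j\ \max_{\gamma\in X_{j,\bar x}}u_j(\theta(\gamma)),\]
where the $X_{j,\bar x}\subseteq G(F)^{r_j}$ are ring-definable sets of bounded size. By Stone--Weierstrass it is a uniform limit of polynomials in the finite sums $\sum_{\gamma\in X_{j,\bar x}}\theta(m\cdot\gamma)$. For $\Ga\times\Gm$, such sums are the predicates that \cite{Lud} adds to the language.

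\begin{lemma}\label{lem:step}
Let $\cA$ be an atlas of size at most $c$ in the variables $(\bar x,y)$, and let $M\ge3$. There are atlases $\cA^{\sup}$ and $\cA^{\av}$ in $\bar x$, of size at most $E(c+M)$, with the following property. Let $(F,\theta)$ be a model of $\PF_G$, or be finite with $\rho(\theta)\ge M^{E(c)}$. If $\cA$ computes $f$ with error $\eta$, then $\cA^{\sup}$ computes $\sup_yf$ with error $\eta+E(c)/M$. In the finite case $\cA^{\av}$ computes $\av_yf$ with the same error.

If $U=0$, the same two atlases serve for all $M\ge M_0(c)$. If $G=\Gm$, the condition on $\rho$ may be replaced by $\ord\theta\ge E(c)M$ and $q\ge M^{E(c)}$.
\end{lemma}

\begin{proof}
Let $(Z_j,\tau_j,g_j,u_j,\lambda_j)$ be the charts of $\cA$, with $u_j$ defined on $\TT^{r_j}$. For a tuple $\bar a$ in $K$ put $X_j(\bar a)=\{(b,\bar z):\bar z\in Z_{j,\bar ab}\}$. This set has dimension at most one, and $\tau_j$ acts on it, fixing $b$. We partition it into \emph{cells}. For each one-dimensional component $V$ of its closure, the points of $X_j(\bar a)$ lying on $V$ and on no other component form a cell. Each of the finitely many remaining points is a cell. The number of cells and their complexities are at most $E(c)$. They are permuted by $\tau_j$ and by automorphisms of $K$ fixing $\bar a$. We represent a cell by the code of its closure. For a point $W$ we set $\Lambda_M(W,g_j)=\ZZ^{r_j}$.

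\emph{The new charts.} A \emph{pattern} specifies for each $j$ a number $e_j\le E(c)$ and two permutations $\alpha_j,\beta_j$ of $\{1,\dots,e_j\}$. For each $i\le e_j$ it also specifies a dimension $0$ or $1$ and a group $\Lambda_{j,i}\le\ZZ^{r_j}$ generated by vectors of norm at most $M$. We fix a basis of $\Lambda_{j,i}$ of norm at most $r_jM$. Call $(j,i)$ \emph{stable} if $\alpha_j(i)=\beta_j(i)$. There will be one chart for each pattern. Its fibre over $\bar a$ consists of the tuples that list the following data.
\begin{enumerate}[(i)]
\item For each $j$, the codes of an enumeration without repetition $W_{j,1},\dots,W_{j,e_j}$ of all cells of $X_j(\bar a)$. The dimensions must be as specified, and $\tau_jW_{j,i}=W_{j,\alpha_j(i)}$ and $\Lambda_M(W_{j,i},g_j)=\Lambda_{j,i}$.
\item For each stable $(j,i)$ and each $m$ in the basis of $\Lambda_{j,i}$, the constant value of $m\cdot g_j$ on $W_{j,i}$.
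\end{enumerate}
This is expressed by a formula of length at most $E(c+M)$. The new permutation $\tau'$ replaces the code of $W_{j,i}$ by that of $W_{j,\beta_j(i)}$ and fixes the coordinates (ii). The new projection is onto (ii), and the weight is $\prod_j1/e_j!$. We intersect the fibre with all its $\tau'$-translates. This makes it $\tau'$-invariant, and it removes no witness because the fibre is $\sigma$-invariant.

Given $\sigma$, each system of enumerations of the cells yields a witness for exactly one pattern, namely the one with $\sigma W_{j,i}=W_{j,\beta_j(i)}$. Indeed, the stable cells are then those with $\sigma W=\tau_jW$, and the constants attached to them are fixed by $\sigma$ since $g_j\circ\tau_j=g_j$. So the weights sum to $1$.

For stable $(j,i)$, and values $v=(v_m)$ in $S^1$ indexed by the basis of $\Lambda_{j,i}$, let $\cC_{j,i}(v)$ be the coset $\{t:t^m=v_m\text{ for all such }m\}$. The new functions are
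\[u^{\sup}=\max_{(j,i)\text{ stable}}\ \max_{\cC_{j,i}(v)}u_j,\qquad u^{\av}=\sum_{\substack{(j,i)\text{ stable}\\ \text{of dimension }1}}\lambda_j\int_{\cC_{j,i}(v)}u_j,\]
with $u^{\sup}=0$ if nothing is stable. Cramer's rule, applied to an invertible minor of the basis, shows that $\cC_{j,i}(v')$ is a translate of $\cC_{j,i}(v)$ by an element within $E(c+M)|v-v'|$ of $1$. This bounds the Lipschitz constants, and so both atlases have size at most $E(c+M)$.

\emph{The error.} Fix a tuple $\bar a$ in $F$ and a generator $\sigma$. The witnesses of the $j$-th chart at the points $(\bar a,b)$, $b\in F$, correspond to the points $w\in X_j(\bar a)$ with $\sigma w=\tau_jw$. They lie in stable cells, and a stable point cell is such a witness. By Hilbert's Theorem 90 there is an invertible matrix $P$ over $K$ with $\sigma(P)=\tau_jP$. If $W$ is a stable curve, then $(P^{-1}W,\ g_jP)$ is fixed by $\sigma$. It is thus a $G^{r_j}$-curve over $F$ of complexity at most $E(c)$, and $P$ maps its $F$-points bijectively to the witnesses in $W$. Its coset $\cC_M$ is the coset $\cC_{j,i}(v)$ obtained from any new witness in which $W=W_{j,i}$.

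Now $\sup_bf(\bar a,b)$ is within $\eta$ of the supremum of the values of all old witnesses. By Corollary \ref{cor:dense}, that supremum is within $E(c)/M$ of the value of any witness of $\cA^{\sup}$. If $F=\Fq$, then $\av_bf(\bar a,b)$ is within $\eta$ of
\[\sum_j\lambda_j\sum_{W\text{ stable}}\frac1q\sum_{w\in W,\ \sigma w=\tau_jw}u_j(\theta(g_j(w))).\]
The point cells contribute at most $E(c)/q\le E(c)/M$. By Lemma \ref{lem:equi} and Corollary \ref{cor:dense}, the curves contribute the value of any witness of $\cA^{\av}$, up to $E(c)/M$.

If $U=0$, Lemmas \ref{lem:cancel} and \ref{lem:rigid}(2) give $M_0(c)$ such that $\Lambda_M=\Lambda_{M_0}$ for all cells and all $M\ge M_0$. The atlases built for $M_0$ then serve for all these $M$. The claim for $\Gm$ follows from the last sentence of Lemma \ref{lem:equi}.
\end{proof}

\begin{theorem}\label{thm:qe}
There is $k=k(G)$ such that, for every Lipschitz formula $\varphi(\bar x)$ of quantifier rank $d$, there are $C,\delta>0$ with the following properties. In the statements about finite fields, $\varphi$ may contain averages.
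\begin{enumerate}[(1)]
\item For $0<\epsilon<1$ put $T=\exp_{kd}(C/\epsilon)$. Some atlas of size at most $T$ computes $\varphi$ with error $\epsilon$ in all models of $\PF_G$ and in all $(\Fq,\theta)$ with $\rho(\theta)\ge T$.
\item If $U=0$, a single atlas computes $\varphi$ exactly in all models of $\PF_G$, and with error $C\rho(\theta)^{-\delta}$ in all $(\Fq,\theta)$. For $G=\Gm$ the error is at most $C(1/\ord\theta+q^{-\delta})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\varphi$. Atomic formulas have exact atlases with two charts. For instance, for $\re\theta(t(\bar x))$ one chart has $\bar z=t(\bar x)\in G$ and $u=\re$, and the other has $t(\bar x)\notin G$, no variables $\bar z$, and $u=0$. For a connective, take all products of charts of its arguments, multiply the weights, and apply the connective to the functions $u$. Errors are multiplied by a constant and sizes grow polynomially. This is absorbed by increasing $C$. For $d=0$ the atlas is exact and does not depend on $\epsilon$.

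As $\inf$ reduces to $\sup$, Lemma \ref{lem:step} handles all quantifiers. For (1), start from an atlas with error $\epsilon/2$ and size at most $c=\exp_{k(d-1)}(2C/\epsilon)$, where $C\ge1$. Take $M=\lceil cE(c)\rceil$, so that the additional error is at most $\epsilon/2$. The new size $E(c+M)$ and the threshold $M^{E(c)}$ are at most $\exp_k(c)$ if $k$ is large in terms of $G$.

For (2), the size $c$ is fixed. In models let $M\to\infty$. In finite fields take $M=\lfloor\rho(\theta)^{1/E(c)}\rfloor$, or $M=\lfloor\min(\ord\theta/E(c),\ q^{1/E(c)})\rfloor$ for $\Gm$. If this is less than $M_0$, the bound holds trivially for large $C$.
\end{proof}

\begin{corollary}\label{cor:qe}
Modulo $\PF_G$, every real-valued formula is a uniform limit of basic predicates. Two models with a common relatively algebraically closed subfield $F_0$, whose characters agree on $G(F_0)$, are elementarily equivalent over $F_0$.
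\end{corollary}

\begin{proof}
Lipschitz formulas are dense, so the first claim follows from Theorem \ref{thm:qe}. A topological generator of a quotient of $\hat\ZZ$ lifts to one of $\hat\ZZ$. Hence the two Galois groups have generators that agree on $F_0^{\mathrm{alg}}$. Every atlas then has the same witnesses and values in both models at tuples from $F_0$.
\end{proof}

\section{Limit theory}\label{sec:limit}

We first identify the models of $\PF_G$, and then compare each finite field with one of them. The \emph{algebraic part} of $(F,\theta)$ is the relative algebraic closure $F_0$ of the prime field, together with $\theta|_{G(F_0)}$.

\begin{fact}[Ax \cite{Ax}]\label{fact:ax}
Let $F_0$ be the fixed field of an automorphism of the algebraic closure of a prime field. Then $F_0$ is isomorphic to the relative algebraic closure of the prime field in an infinite ultraproduct of finite fields. In characteristic $0$ these can be taken to be prime fields.
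\end{fact}

\begin{lemma}\label{lem:most}
Fix $R$. The proportion of characters of $G(\Fq)$ with $\rho(\theta)<R$ tends to $0$ as $q\to\infty$, provided that $U=0$ or $p\ge R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rigid}(1) there are boundedly many connected $H\ne0$ of degree less than $R$. For each of them defined over $\Fq$, the characters of order less than $R$ on $H(\Fq)$ have proportion at most $\sum_{\ell<R}|H(\Fq)[\ell]|/|H(\Fq)|$. Under our assumption $|H(\Fq)[\ell]|\le\ell^{2\dim G}$. The denominator tends to infinity by Fact \ref{fact:LW}.
\end{proof}

\begin{theorem}\label{thm:limit}
Let $F_0$ be as in Fact \ref{fact:ax}, of characteristic $0$ if $U\ne0$, and let $\theta_0$ be any character of $G(F_0)$. Then $(F_0,\theta_0)$ is the algebraic part of an ultraproduct of structures $(\Fq,\theta_q)$ with $\rho(\theta_q)\to\infty$. In characteristic $0$ prime fields suffice. Consequently, the models of $\PF_G$ are exactly the structures elementarily equivalent to ultraproducts with $\rho\to\infty$.
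\end{theorem}

\begin{proof}
Take the ultraproduct of fields given by Fact \ref{fact:ax}. List the points of $G(F_0)$ as $P_1,P_2,\dots$, with repetitions allowed, and choose representatives $P_{i,q}\in G(\Fq)$. Fix $r\ge3$ and let $\Lambda=\{m\in\ZZ^r:\sum_im_iP_i=0\}$. For almost all $q$, the relation $\sum_im_iP_{i,q}=0$ holds for all $m\in\Lambda$ and for no other $m$ with $|m|\le r$.

Choose $\theta$ uniformly among the characters with $\rho(\theta)\ge r$. By orthogonality and Lemma \ref{lem:most}, for almost all $q$ the law of $(\theta(P_{i,q}))_{i\le r}$ satisfies Lemma \ref{lem:torus}(b) with $\cC=\Lambda^\perp$ and $M=r$. So for some $\theta$ with $\rho(\theta)\ge r$, this tuple is within $5/\sqrt r$ of $(\theta_0(P_i))_{i\le r}\in\Lambda^\perp$. For each $q$, let $\theta_q$ be such a character for the largest possible $r\le q$. This $r$ tends to infinity along the ultrafilter, which proves the first claim. The last claim follows from Theorem \ref{thm:ultra} and Corollary \ref{cor:qe}.
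\end{proof}

For $G=\Ga\times\Gm$, the predicate $\theta$ is interdefinable with the pair $(\Psi,\chi)$. By Theorem \ref{thm:limit} and \cite[Theorems 1 and 3]{Lud}, both $\PF_G$ and $\PF^{+,\times}$ are the theory of the ultraproducts in which the two orders tend to infinity, so they agree. Atomic formulas in $\Psi$ and $\chi$ have exact atlases, so the change of language does not affect our bounds.

\begin{definition}
Given $(\Fq,\theta)$, choose a valuation ring $\cO$ of $\bar\QQ$ with residue field $\bar{\mathbb{F}}_q$, and an automorphism $\sigma_0$ of $\bar\QQ$ that preserves $\cO$ and induces $x\mapsto x^q$. Let $F_0$ be its fixed field. Composing $\theta$ with reduction gives a character of $G(\cO\cap F_0)$. As $S^1$ is divisible, it extends to a character $\theta_0$ of $G(F_0)$. A \emph{lift} of $(\Fq,\theta)$ is a model of $\PF_G$ with algebraic part $(F_0,\theta_0)$. Lifts exist by Theorem \ref{thm:limit}.
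\end{definition}

\begin{lemma}\label{lem:lift}
Suppose that an atlas of size at most $c$ computes a sentence $\varphi$ with error $\epsilon$ both in $(\Fq,\theta)$ and in a lift $\tilde F$. If $p>E(c)$, then $|\varphi(\Fq,\theta)-\varphi(\tilde F)|\le2\epsilon$.
\end{lemma}

\begin{proof}
Let $Z(\bar z)$ be the formula of a chart. We claim that the points of $Z(\bar\QQ)$ have coordinates in $\cO$ and reduce bijectively onto $Z(\bar{\mathbb{F}}_q)$. The set of all coordinates of points of $Z$ has a quantifier-free definition of length at most $E(c)$. Let $f\in\ZZ[X]$ be the product of the non-zero polynomials in it. For $p>E(c)$ the leading coefficient of $f$ is prime to $p$. The set of coordinates is not cofinite, so it consists of roots of $f$, both in characteristic $0$ and in characteristic $p$. The roots in characteristic $0$ lie in $\cO$, and those in characteristic $p$ are their reductions.

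Consider the differences of roots of $f$, and the values at tuples of roots of the polynomials in a quantifier-free definition of $Z$. These algebraic numbers have degree and height at most $E(c)$. So the non-zero ones are units of $\cO$ for $p>E(c)$, and the claim follows.

Use Frobenius as the generator for $\Fq$, and a generator extending $\sigma_0$ for $\tilde F$. Reduction commutes with these and with $\tau$, so witnesses correspond to witnesses. By the definition of $\theta_0$, corresponding witnesses have equal values.
\end{proof}

\begin{theorem}\label{thm:rate}
There is $k=k(G)$ such that, for every Lipschitz sentence $\varphi$ of quantifier rank $d$, there are $C,\delta>0$ with the following properties. Let $\tilde F$ be any lift of $(\Fq,\theta)$, and write $\rho=\rho(\theta)$.
\begin{enumerate}[(1)]
\item If $U\ne0$ and $\rho\ge C$, then $|\varphi(\Fq,\theta)-\varphi(\tilde F)|\le C/\log_{k(d+1)}\rho$.
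\item If $U=0$ and $p\ge C$, then $|\varphi(\Fq,\theta)-\varphi(\tilde F)|\le C\rho^{-\delta}$. For $G=\Gm$ the bound is $C(1/\ord\theta+q^{-\delta})$. For arbitrary $p$ the same bounds hold if $\tilde F$ is instead a model with algebraic part $(\Fq,\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), enlarge the constant $k$ of Theorem \ref{thm:qe} so that $\exp_k(c)$ exceeds the bound $E(c)$ of Lemma \ref{lem:lift}. Apply Theorem \ref{thm:qe}(1) with $\epsilon=C/\log_{k(d+1)}\rho$, so that $T=\log_k\rho$. By \eqref{eq:rho} we have $p\ge\rho=\exp_k(T)$ for large $\rho$, and Lemma \ref{lem:lift} applies. For (2), apply that lemma to the fixed atlas of Theorem \ref{thm:qe}(2). In a model with algebraic part $(\Fq,\theta)$, this atlas has the same witnesses and values as in $(\Fq,\theta)$.
\end{proof}

\section{Definable integration}\label{sec:int}

Theorem \ref{thm:qe} already covers averages over the whole field. We reduce averages over definable sets to these.

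\begin{fact}[\cite{CDM}]\label{fact:cdm}
For every ring formula $\phi(x,\bar y)$ there is $C$ such that each set $\phi(\Fq,\bar a)\subseteq\Fq$ has at most $C$ or at least $q/C$ elements.
\end{fact}

\begin{theorem}\label{thm:int}
Let $P(\bar x,\bar y)$ be a Lipschitz formula and $B_{\bar y}$ a ring-definable family of sets. Let $f(\bar y)$ be the average of $P(\cdot,\bar y)$ over $B_{\bar y}(\Fq)$, or $0$ if this set is empty. Then the statements of Theorem \ref{thm:qe} about finite fields hold for $f$, for some $d$. In particular, in ultraproducts with $\rho\to\infty$ the limit of $f$ is a definable predicate, and it is a basic predicate if $U=0$.
\end{theorem}

\begin{proof}
Let $\bar x=(x_1,\dots,x_n)$. Split $B$ according to whether the fibre in the direction of $x_n$ has more than $C$ elements, with $C$ from Fact \ref{fact:cdm}. Project both parts along $x_n$, continue in the same way, and pull the resulting partitions back. After enlarging $C$, we obtain definable pieces $B^I$, for $I\subseteq\{1,\dots,n\}$, with the following property. Given $\bar y,x_1,\dots,x_{i-1}$, the set of $x_i$ that extend to a point of $B^I$ has at most $C$ elements if $i\notin I$. If $i\in I$, it is empty or has at least $q/C$ elements.

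The quantity $q^{-|I|}\sum_{\bar x\in B^I_{\bar y}}P(\bar x,\bar y)$ is therefore obtained by successively averaging over $\Fq$ and summing over definable sets of size at most $C$. A sum of the latter kind is expressed by distinguishing cases on the size of the set and taking a supremum over its enumerations. So this quantity is a Lipschitz formula with averages, and the same holds with $1$ in place of $P$.

Let $h(\bar y)$ be the largest $|I|$ with $B^I_{\bar y}\ne\emptyset$. It is constant on each part of a finite definable partition. After division by $q^{h(\bar y)}$, the numerator and denominator of $f$ are within $O(1/q)$ of Lipschitz formulas with averages, and the denominator is at least $C^{-n}$. Hence $f$ is within $O(1/q)$ of such a formula. Now apply Theorem \ref{thm:qe}. The extra error is absorbed, by \eqref{eq:rho}.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section $U\cong\Ga$, and $\Psi=\theta|_U$ is regarded as an additive character. Hrushovski \cite[Section 2]{Hru} showed that an exact predicate for an interval of $\mathbb{F}_p$ gives access to arithmetic. Such a predicate is not available here. We shall instead define initial segments of the integers by formulas whose two truth values are separated by a small gap, and keep track of this gap.

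\subsection{Visible relations}
A formula is \emph{polynomial} if its connectives are rational polynomials, $\min$ and $\max$. For integers $a,b$ we write $[a,b]$ for the set of integers from $a$ to $b$, viewed inside the field. If $\Psi(z)=e^{2\pi i\vartheta}$, let $\|z\|$ be the distance from $\vartheta$ to $\ZZ$, and put
\[\Delta(z)=\tfrac12(1-\re\Psi(z))=\sin^2(\pi\|z\|).\]
We use two properties of models $F\models\PF_G$.
\begin{enumerate}
\item[(P1)] If $f_1,\dots,f_r\in F(X)$ are $\ZZ$-linearly independent modulo constants, then the points $(\Psi(f_i(v)))_{i\leq r}$, for $v\in F$ outside the poles, are dense in $\TT^r$.
\item[(P2)] Every subset of $[0,K]$ has the form $\{i\in[0,K]:v+i\text{ is a square}\}$ for some $v\in F$.
\end{enumerate}
For (P1), apply Corollary \ref{cor:dense} to the graph of $(f_1,\dots,f_r)$, viewed as a map to $U^r$, over a suitable cofinite subset of the line. Property (P2) goes back to Duret \cite{Duret}. It holds because the curve $y_i^2=\epsilon_i(v+i)\ne0$ is absolutely irreducible, where each $\epsilon_i$ is $1$ or a fixed non-square.

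\begin{definition}
A \emph{scale} is a pair $(N,s)$ of an integer $N\ge0$ and a real number $0<s\le1$ with $Ns\le1$. A \emph{test} is a polynomial formula $\alpha(\bar x;N,s)$, with a field variable $N$ and a real variable $s$, together with an integer $C\geq2$. It \emph{accepts} $\bar x$ if $\alpha\ge s^C/C$ and \emph{rejects} $\bar x$ if $\alpha\le-s^C/C$. A relation depending on $F$ and $N$ is \emph{visible} if a single test, in every model and at every scale, accepts its elements and rejects all other tuples. A function is visible if its graph is. A function $K=K(N)$ with values in $\mathbb{N}$ is \emph{reachable} if $[0,K]$ is visible.
\end{definition}

Polynomial equations are visible. Translate $\neg,\wedge,\vee,\exists,\forall$ into $-,\min,\max,\sup,\inf$. This shows that any relation first-order definable from visible relations is visible.

\begin{lemma}\label{lem:zeta}
For $0<s\le1$ put $\zeta(a;s)=s/2-\sup_t\big(s\Delta(at)-\Delta(t)\big)$.
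\begin{enumerate}[(1)]
\item In any field with an additive character, $\zeta(a;s)=s/2$ if $a\in\ZZ$ and $a^2s\le1$.
\item In a model, $\zeta(a;s)\le-s/4$ if $a\notin\ZZ$, and $\zeta(a;s)<0$ if $a\in\ZZ$ and $a^2s\ge5$.
\item The function $N$ is reachable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $|\sin ax|\le|a||\sin x|$.

For (2), let $a\notin\ZZ$. We claim that $\Delta(t)$ can approach $0$ while $\Delta(at)$ approaches a number at least $3/4$. If $a\notin\QQ$ this is (P1). If $a=b/c$ in lowest terms with $c\ge2$, take $t=ct'$, with $\Psi(t')$ near a $c$-th root of unity $\omega$ such that $\omega^b=e^{2\pi i\lfloor c/2\rfloor/c}$. So $\zeta\le-s/4$. If $a\in\ZZ$ and $a^2s\ge5$, take $\Psi(t)$ near $e^{\pi i/a}$. The supremum is then at least $s-\pi^2/(4a^2)>s/2$.

For (3), note that $x\in[0,N]$ if and only if both $x$ and $N-x$ are sums of four squares of integers. These integers satisfy $a^2\le N\le1/s$. By (1) and (2), using $\zeta$ for the condition of being an integer gives a test for $[0,N]$.
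\end{proof}

If $K$ is reachable, the order on $[0,K]$ is visible, since it is given by $y-x\in[0,K]$. Hence the element $K$ is visible. Constants are reachable, and by division with remainder so are sums and products of reachable functions.

\subsection{Long sums and large integers}

\begin{lemma}\label{lem:sums}
If $K$ is reachable and $b(i,\bar x)$ is a visible function on $[0,K]\times F^{|\bar x|}$, then $S(\bar x)=\sum_{i=0}^Kb(i,\bar x)$ is visible.
\end{lemma}

\begin{proof}
Put $B=4(K+3)$, and let $\iota$ be a test for $[0,B]$. The test
\[\mathrm{small}(z)=\inf_j\ \max\big(-\iota(j),\ \re\Psi(jz)-\tfrac12\big),\]
with a sufficiently large constant $C$, accepts $z$ if $\|z\|\le1/(10B)$. It rejects $z$ if $\|z\|\ge1/B$, because the least $j$ with $j\|z\|\ge1/4$ satisfies $j\le B$ and $j\|z\|\le1/2$.

Consider the translation of the following statement: for every $t$ there is $v\notin[-K-1,0]$ such that, with $v_i=1/(v+i)$, each of
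\[v_0,\qquad v_{i+1}-v_i-t\,b(i,\bar x)\quad(i\in[0,K]),\qquad ty-v_{K+1}\]
is small. Suppose $y=S(\bar x)$. The functions $1/(X+i)$ are independent modulo constants. By (P1) we can make every $\Psi(v_i)$ arbitrarily close to $\Psi(t\sum_{j<i}b(j,\bar x))$, so the test accepts. Suppose $y\ne S(\bar x)$, and choose $t$ with $\|t(y-S(\bar x))\|\ge1/4$. The $K+3$ displayed elements sum to $t(y-S(\bar x))$. So for every $v$ one of them has norm at least $1/B$, and the test rejects.
\end{proof}

\begin{lemma}\label{lem:lcm}
If $K\ge2$ is reachable, then so is $L=\mathrm{lcm}(1,\dots,K)$. The quantifier rank of the test grows by at most a constant independent of $K$.
\end{lemma}

\begin{proof}
In the visible sequence $b_n=(-1)^n/(1+\lfloor n/(2K)\rfloor)$, $0\le n<2K^2$, each of the numbers $\pm1/i$ with $1\le i\le K$ occurs $K$ times. By (P2) and Lemma \ref{lem:sums}, the set of its subsums
\[Y=\Big\{\sum_{i=1}^Kc_i/i\ :\ c_i\in[-K,K]\Big\}\]
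is visible. Clearly $Y\subseteq L^{-1}\ZZ$. Moreover $Y$ contains $Y_1=\{j/L:j\in[0,L]\}$. Indeed, the numbers $1/i$ generate $L^{-1}\ZZ$, so an element of $Y_1$ can be written as $\sum_ic_i/i$ with $0\le c_i<i$ for $i\ge2$, and then $|c_1|\le K$.

An element $y\in Y$ lies in $Y_1$ if and only if $y$ and $1-y$ are both sums of four squares of elements of $Y$. In one direction, such sums are non-negative rationals. In the other, write $jL$ as a sum of four squares of integers in $[0,L]$ and divide by $L^2$. So $Y_1$ is visible. The element $1/L$ is the only non-zero $y_0\in Y_1$ such that $y-y_0\in Y_1$ for all non-zero $y\in Y_1$. Hence $[0,L]=y_0^{-1}Y_1$ is visible. The construction places a fixed number of quantifiers above the test for $[0,K]$.
\end{proof}

\begin{lemma}\label{lem:power}
For $n\ge1$ the function $T=\exp_n(N)$ is reachable, and $(x,m)\mapsto x^m$ is visible on $F\times[0,T]$. The tests have quantifier rank $O(n)$.
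\end{lemma}

\begin{proof}
Recall that $\mathrm{lcm}(1,\dots,K)\ge2^{K-1}$. So for any fixed $k_0$, Lemmas \ref{lem:zeta} and \ref{lem:lcm} give a reachable function that is at least $\exp_{k_0}(T)$, with a test of rank $O(n)$. On the corresponding interval the order and division with remainder are visible. For a suitable absolute $k_0$, the interval contains codes, in the sense of G\"odel's $\beta$-function, for the sequences $(i^m)_{m\le T}$ with $i\le T$ and for $(i!)_{i\le T}$. The usual recursive definitions then give visible restrictions of exponentiation and the factorial that are defined on all arguments up to $T$. Iterating $m\mapsto2^m$ shows that $T$, and hence $[0,T]$, is visible.

This also defines $x^m$ for $x\in[-T,0]$. For the other $x$ and $m\in[0,T]$, the partial fraction expansion
\[\frac{x^m}{x(x+1)\cdots(x+T)}=\sum_{i=0}^T\frac{(-1)^{i+m}\,i^m}{i!\,(T-i)!}\cdot\frac1{x+i}\]
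is visible by Lemma \ref{lem:sums}. Dividing by the case $m=0$ gives $x^m$.
\end{proof}

\subsection{Slowly converging sentences}

\begin{theorem}\label{thm:lower}
Assume $U\ne0$, and let $n\ge1$.
\begin{enumerate}[(1)]
\item There is a polynomial sentence $\varphi_n$ of quantifier rank $O(n)$ that vanishes in all models of $\PF_G$ and satisfies $\varphi_n(\Fq,\theta)\ge1/\log_np$ whenever $\Psi$ is non-trivial and $p$ is large. For every large $p$ there is such a structure of characteristic $p$ with $\rho(\theta)=p$.
\item For $G=\Ga\times\Gm$, the sentence can be chosen so that $\varphi_n(\Fq,\Psi,\chi)\ge1/\log_n\rho$ whenever $\rho=\min(\ord\Psi,\ord\chi)$ is large.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the following first-order statement about an element $N$, a set $I$ and a ternary relation $P$.
\begin{enumerate}[(a)]
\item The relation $y-x\in I$ is a linear order $x\le y$ on $I$, with least element $0$, in which each non-maximal $x$ has successor $x+1$.
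\item $P$ is the graph of a function $x^{[m]}$ on $F\times I$, with $x^{[0]}=1$, and $x^{[m+1]}=x\cdot x^{[m]}$ for non-maximal $m$.
\item There are $m_0=N,m_1,\dots,m_n\in I$ with $m_{j+1}=2^{[m_j]}$. For $j<n$ and $m<m_j$, the elements $2^{[m]}$ and $2^{[m+1]}$ lie in $I$, and $2^{[m]}<2^{[m+1]}$.
\end{enumerate}
In case (2) we add:
\begin{enumerate}
\item[(d)] For every non-zero $m\in I$ there is $x$ with $-\re\chi(x^{[m]})>0$.
\end{enumerate}
Translate this into a test $\alpha(N,s)$, using the tests of Lemma \ref{lem:power} for $I$ and $P$, and the formula $-\re\chi$ in (d). In a model, (a)--(c) are true and $\chi(F^\times)$ is dense in $S^1$. So there is $C\ge2$ such that $\alpha(N,s)\ge s^C/C$ at every scale in every model.

Put $R=p$ in case (1) and $R=\min(p,\ord\chi)$ in case (2). We claim that in $\Fq$, for any $s$ and any integer $0\le N<p$,
\begin{equation}\label{eq:sound}
\alpha(N,s)>0\quad\Longrightarrow\quad\exp_n(N)<R.
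\end{equation}
Interpret $I$ and $P$ as the sets on which their tests are positive. By induction on formulas, a statement with positive translation is true and one with negative translation is false. So our statement holds. By (a), $I$ is $\{0,1,\dots,t\}$ with its natural order, for an integer $t<p$. By (b), $x^{[m]}=x^m$. Doubling an integer below $p$ decreases its residue if the result is at least $p$, so by (c) this never happens in the computation of the $m_j$. Hence $\exp_n(N)\le t<p$. In case (2), condition (d) also gives $t<\ord\chi$. This proves \eqref{eq:sound}.

Now write $s=\Delta(z)$ and define
\[\psi_n=\sup_{a,z}\ \max\Big(0,\ \min\big(\zeta(a;s),\ (s/5)^C/C-\alpha(a^2,s/5)\big)\Big).\]
Suppose that $\zeta(a;s)>0$ in a model. Then $s>0$, since $\zeta(a;0)=0$. By Lemma \ref{lem:zeta}, $a$ is an integer with $a^2s<5$. So $(a^2,s/5)$ is a scale, and the second term in the minimum is at most $0$. Thus $\psi_n$ vanishes in all models.

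In $\Fq$ with $R$ large, let $a$ be the least positive integer with $\exp_n(a^2)\ge R$. Then $a^2\le4\log_nR<p$. Choose $z$ with $\Psi(z)=e^{2\pi ij/p}$, where $j=\lfloor p/(\pi a)\rfloor$. Then $(\pi a)^{-2}\le s\le a^{-2}$. So $\zeta(a;s)=s/2$ by Lemma \ref{lem:zeta}(1), and $\alpha(a^2,s/5)\le0$ by \eqref{eq:sound}. Therefore
\[\psi_n\ge(s/5)^C/C\ge c_n(\log_nR)^{-C}\]
for some $c_n>0$. It follows that $\varphi_n=\psi_{n+1}$ is at least $1/\log_nR$ for large $R$.

Finally, fix a large $p$. By Lemma \ref{lem:most}, for a large power $q$ of $p$ there is $\theta$ with $\rho(\theta)\ge p$. Then $\Psi$ is non-trivial, and $\rho(\theta)=p$ by \eqref{eq:rho}.
\end{proof}

Theorems \ref{thm:rate}(1) and \ref{thm:lower}(2) together prove Theorem \ref{intro:main}.

\section{Further remarks}\label{sec:remarks}

\textbf{The cost of quantifier elimination.} For $U\ne0$ the tower in Theorem \ref{thm:qe}(1) cannot be avoided. Suppose that its conclusion holds for $\varphi_n$ with some $\epsilon$ and some large $T$. Apply Lemma \ref{lem:lift} and Theorem \ref{thm:lower} with a prime between $E(T)$ and $2E(T)$. This gives $2E(T)\ge\exp_n(1/(2\epsilon))$, so the height of the tower must grow linearly with the quantifier rank.

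\medskip
\textbf{The multiplicative group.} Both terms in the error $1/\ord\chi+q^{-\delta}$ are needed. The sentence $\inf_x|\chi(x)+1|$ vanishes in all models, and is at least $1/\ord\chi$ when the order is odd. For $r\ge2$, the sentence
\[\sup_{x_1,\dots,x_r\ne0}\ \inf_y\ \max_{i\le r}|\chi(y+i)-\chi(x_i)|\]
vanishes in all models of characteristic $0$, by Corollary \ref{cor:dense}. For injective $\chi$ on a large field $\Fq$ it is at least a constant times $q^{-1/r}$, by the volume bound for covering $\TT^r$ with $q$ balls. In particular $\delta$ has to depend on the sentence.

\medskip
\textbf{What is not covered.} Our estimates say nothing when $\rho(\theta)$ stays bounded. For $\Ga\times\Gm$ this means that one of the characters has bounded order, a case which the qualitative integration theorem of \cite{Lud} does include. Theorem \ref{thm:rate} is uniform in the characters, and so applies to the standard additive character of $\mathbb{F}_p$. It does not tell us which completions are approached by these particular structures. That is the question on roots of polynomial congruences discussed in \cite[Section 5]{Hru}.

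\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. 88 (1968), 239--271.
\bibitem{CM} A. Cafure and G. Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. 12 (2006), 155--185.
\bibitem{CDM} Z. Chatzidakis, L. van den Dries and A. Macintyre, \emph{Definable sets over finite fields}, J. Reine Angew. Math. 427 (1992), 107--135.
\bibitem{Duret} J.-L. Duret, \emph{Les corps faiblement alg\'ebriquement clos non s\'eparablement clos ont la propri\'et\'e d'ind\'ependance}, in: Model Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980, 136--162.
\bibitem{FS} M. Fried and G. Sacerdote, \emph{Solving diophantine problems over all residue class fields of a number field and all finite fields}, Ann. of Math. 104 (1976), 203--233.
\bibitem{Hei} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.
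\bibitem{HW} J. Heintz and R. W\"uthrich, \emph{An efficient quantifier elimination algorithm for algebraically closed fields of any characteristic}, SIGSAM Bull. 9 (1975), no. 4.
\bibitem{Hru} E. Hrushovski, \emph{Ax's theorem with an additive character}, EMS Surv. Math. Sci. 8 (2021), 179--216.
\bibitem{Kiefe} C. Kiefe, \emph{Sets definable over finite fields: their zeta-functions}, Trans. Amer. Math. Soc. 223 (1976), 45--59.
\bibitem{Kow} E. Kowalski, \emph{Exponential sums over definable subsets of finite fields}, Israel J. Math. 160 (2007), 219--251.
\bibitem{LW} S. Lang and A. Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. 76 (1954), 819--827.
\bibitem{Lud} S. M. Ludwig, \emph{Pseudofinite fields with additive and multiplicative character}, arXiv:2511.20243 (2025).
\bibitem{PS} A. Pillay and A. Stonestrom, \emph{An arithmetic algebraic regularity lemma}, arXiv:2412.11206 (2024).
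\bibitem{Tao} T. Tao, \emph{Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, Contrib. Discrete Math. 10 (2015), 22--98.
\end{thebibliography}

\end{document}
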